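\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\hbar}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gi}{\mathcal{G}^{\mathrm{int}}}
\newcommand{\Ge}{\mathcal{G}^{\mathrm{ext}}}
\newcommand{\Ki}{K^{\mathrm{int}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The optimal exponent in the Weyl law for\\ shape resonances in the Stark effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
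\maketitle

\begin{abstract}
The widths of semiclassical Stark shape resonances are studied for smooth potentials which are analytic outside a cone.
The Weyl law for the resonances of width at most $e^{-S/\h}$ is shown to hold if and only if $S$ does not exceed twice the Agmon distance between the wells and the sea just below the top of the energy interval.
Nothing is assumed about the dynamics in the wells or the minimal geodesics.
For ergodic wells, the limit is computed for every $S$.
For a smaller range of $S$, the non-trapping assumption outside the wells is relaxed to a measure zero condition.
The main tool is a reverse Agmon estimate with the exact rate, which needs no analyticity.
\end{abstract}

\section{Introduction}
We consider the widths of the shape resonances of the Stark Hamiltonian
\[P=-\h^2\Delta+V_\beta(x),\qquad V_\beta(x)=\beta x_1+V(x),\]
on $L^2(\R^n)$, where $\beta>0$ is fixed and $\h\to0$. We write $x=(x_1,x')$ and $C(K,\rho)=\{|x'|\le K(x_1+\rho)\}$. Functions in $C_b^\infty$ are bounded together with all their derivatives. The setting is that of Kameoka~\cite{K}.

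\begin{assumption}
$V\in C_b^\infty(\R^n;\R)$. For some $K_0,\delta_0>0$ and $\rho_0\in\R$, $V$ extends holomorphically to $\{\re x\notin C(K_0,\rho_0),\ |\im x|<\delta_0\}$, and in this set $\partial V\to0$ as $|\re x|\to\infty$.
\end{assumption}

Let $R_+(z)=(z-P)^{-1}$ for $\im z>0$. By \cite[Theorem 1]{K}, $\chi R_+(z)\chi$ continues meromorphically to $\im z>-\beta\delta_0$ for $\chi\in C_c^\infty$. Its poles form the set $\mathrm{Res}(P)$ of resonances. We fix $a<b$ and count with multiplicities:
\[N(\gamma)=\#\bigl(\mathrm{Res}(P)\cap([a,b]-i[0,\gamma])\bigr).\]
Let $p=|\xi|^2+V_\beta(x)$, and let $K_{[a,b]}$ be the union of the bounded orbits of $H_p$ in $\{a\le p\le b\}$.

\begin{assumption}[wells]
$\{V_\beta\le b\}$ is the disjoint union of a non-empty compact set $\Gi$ and a closed set $\Ge$, and $a_0:=\max\{a,\min_{\Gi}V_\beta\}<b$.
\end{assumption}

The set $\Ki=\{(x,\xi)\mid x\in\Gi,\ a\le p\le b\}$ is contained in $K_{[a,b]}$. The condition $a_0<b$ only excludes the case $\Vol(\Ki)=0$.

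\begin{assumption}[no trapping outside the wells]
$K_{[a,b]}=\Ki$.
\end{assumption}

Under these assumptions, Kameoka \cite[Theorem 3]{K} proved that
\begin{equation}\label{weyl}
\lim_{\h\to0}(2\pi\h)^nN(e^{-S/\h})=\Vol(K_{[a,b]})
\end{equation}
for some unspecified $S>0$. Kameoka--Yoshida~\cite{KY} recently obtained the corresponding statement for magnetic Stark Hamiltonians. We determine exactly for which $S$ the law \eqref{weyl} holds.

For $E\in[a_0,b]$, let $U_E=\Gi\cap\{V_\beta\le E\}$ be the wells and $M_E=\Ge\cap\{V_\beta\le E\}$ the sea. Let $d_E$ be the Agmon distance, defined by the metric $(V_\beta-E)_+dx^2$, and set
\[d(E)=d_E(U_E,M_E),\qquad S_*=2\lim_{E\uparrow b}d(E).\]
The function $d$ is positive and strictly decreasing (Lemma~\ref{ball}). Our main theorem is the following.

\begin{thm}\label{T1}
Under Assumptions 1, 2 and 3, the Weyl law \eqref{weyl} holds for $0<S\le S_*$. For every $S>S_*$ it fails:
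\[\limsup_{\h\to0}(2\pi\h)^nN(e^{-S/\h})<\Vol(K_{[a,b]}).\]
\end{thm}

To describe what happens beyond $S_*$, we need a definition. An \emph{instanton} at energy $E$ is a solution $y:[0,t_1]\to\R^n$ of $\ddot y=2\partial V_\beta(y)$ with Agmon length $d(E)$ such that
\[y(0)\in U_E\cap\{V_\beta=E\},\quad \dot y(0)=0,\quad y(t_1)\in M_E,\]
and $V_\beta(y(t))>E$ for $0<t<t_1$. We call $y(0)$ an \emph{entry point}. There is an entry point at every regular value $E\in[a_0,b]$ of $V_\beta$ (Lemma~\ref{inst}).

\begin{thm}\label{T2}
Under Assumptions 1, 2 and 3, for every $S>0$,
\[\liminf_{\h\to0}(2\pi\h)^nN(e^{-S/\h})\ge\Vol\bigl(K_{[a,b]}\cap\{2d(p)\ge S\}\bigr).\]
Suppose moreover that for almost every point of $K_{[a,b]}$, the closure of its orbit contains $(y_0,0)$ for some entry point $y_0$. Then the limit exists and equality holds.
\end{thm}

The additional hypothesis holds if the flow is ergodic on almost every energy surface in $K_{[a,b]}$, since almost every orbit is then dense in its energy surface.

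We also determine the exponents of individual resonances. A resonant state means a normalized eigenfunction of the distorted operator of subsection 2.2, which equals $P$ on a large ball.

\begin{thm}\label{T3}
Under Assumptions 1, 2 and 3, let $z(\h)\in[a,b]-i[0,\h^2]$ be resonances, with resonant states $u(\h)$, such that $z(\h)\to E\in[a_0,b]$ along a sequence $\h\to0$. Then $\limsup\h\log|\im z|\le-2d(E)$. Suppose that there is a compact set $\Sigma$ of entry points at energy $E$ such that $\h\log\|u\|_{L^2(Y)}\to0$ for every neighborhood $Y$ of $\Sigma$. Then
\[\lim_{\h\to0}\h\log|\im z|=-2d(E).\]
\end{thm}

For $\beta=0$, the upper bound on the widths with exponent $2d(E)$ is due to Helffer--Sj\"ostrand~\cite{HS}, so the first half of Theorem~\ref{T1} is the expected Stark analogue. The new point is the second half, which requires a lower bound with the same exponent for a positive proportion of the resonances.

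Sharp lower bounds are known, for $\beta=0$, at the bottom of a well (\cite{HS}, and Fujii\'e--Lahmar-Benbernou--Martinez~\cite{FLM} for smooth potentials) and in one dimension (Servat~\cite{Se}). The general lower bound of Burq~\cite{B} does not identify the exponent. The closest work is that of Dalla Venezia--Martinez~\cite{DM}, which builds on Martinez~\cite{M}. They proved the analogue of Theorem~\ref{T3} for $\beta=0$, assuming a globally analytic potential, a connected well, finitely many minimal geodesics and a spectral gap around the resonance. None of these conditions is needed here. The mass condition at the entry points, its relation to the classical flow, and the use of a small Carleman weight to cross the boundary of the sea all appear in \cite{DM}. Their analytic propagation arguments are not available for smooth potentials. We replace the one in the barrier by a reverse Agmon estimate with the exact rate (Lemma~\ref{reverse}). For smooth potentials, Toth--Wu~\cite{TW} had obtained such an estimate near the caustic, with the Agmon distance multiplied by a constant $\tau_0\ge1$.

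Our last theorem dispenses with Assumption 3.

\begin{thm}\label{T4}
Under Assumptions 1 and 2, if $e^{-S_*/(2\h)}\le\gamma(\h)=o(\h)$, then
\[\Vol(\Ki)\le\liminf_{\h\to0}(2\pi\h)^nN(\gamma)\le\limsup_{\h\to0}(2\pi\h)^nN(\gamma)\le\Vol(K_{[a,b]}).\]
In particular, \eqref{weyl} holds for $0<S\le S_*/2$ whenever $\Vol(K_{[a,b]}\setminus\Ki)=0$.
\end{thm}

For $\beta=0$ and $\gamma=\OO(\h^m)$ with large $m$, bounds of this type are due to Stefanov~\cite{S1,S2}, and our proof of the lower bound is an adaptation of \cite{S1} and Tang--Zworski~\cite{TZ}. Without the measure zero condition, \eqref{weyl} may fail for every $S>0$ (Remark~\ref{example}). Two questions are left open. We do not know whether the measure zero condition suffices for $S_*/2<S\le S_*$, and we do not determine the limit for $S>S_*$ without the hypothesis of Theorem~\ref{T2}.

The plan of the paper is the following. Section 2 collects the facts on the Agmon distance and the complex distortion. Section 3 proves Theorem~\ref{T4}. Section 4 gives the upper bounds on the widths. Section 5 gives the lower bounds and completes the proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}.

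\section{The Agmon distance and the complex distortion}
Assumptions 1 and 2 are in force from now on. The inner product is linear in the first argument, $\|u\|_Y$ is the norm in $L^2(Y)$, and $\|u\|^2_{H^1_\h(Y)}=\|u\|_Y^2+\|\h\partial u\|_Y^2$. We write $B_R=\{|x|<R\}$. For the Weyl quantization $\fa^W$ and semiclassical defect measures, see \cite[Chapters 4 and 5]{Z}.

\subsection{The Agmon distance}
For $E\in[a_0,b]$ we set
\[q=V_\beta-E,\qquad \sigma_E(x)=\min\{d_E(x,U_E),d(E)\}.\]
Then $|\partial\sigma_E|^2\le q_+$ almost everywhere, $\sigma_E=0$ on $U_E$ and $\sigma_E=d(E)$ on $M_E$. We fix a bounded open set $O\supset\Gi$ with $\overline O\cap\Ge=\emptyset$, so that $V_\beta>b$ near $\partial O$.

\begin{lemma}\label{ball}
The function $d$ is positive and strictly decreasing on $[a_0,b]$. There is $R>0$ such that $B_R$ contains $\overline O$ and the closure of $\{\sigma_E<d(E)\}$ for all $E\in[a_0,b]$.
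\end{lemma}
\begin{proof}
The sets $U_E$ and $M_E$ increase with $E$. Every path between them crosses a fixed compact collar of $\partial O$ on which $V_\beta>b$. This gives the first statement.

Take a path which starts in $U_E$ and has Agmon length less than $d(E)\le d(a_0)$, parametrized by Euclidean length $t$. It does not meet $M_E$. Since $|\partial(q_+^{3/2})|\le Cq_+^{1/2}$, we have $q\le C$ on it. Let $R_0$ be large and let $x$ be a point of the path with $|x|\ge R_0$. Then $0<q(x)\le C$, so $x_1$ is bounded and $|x'|$ is large. By Assumption 1, $\partial_1q\ge\beta/2$ on the half-line from $x$ in the negative $x_1$-direction. Hence $d_E(x,M_E)\le Cq(x)^{3/2}$.

The remaining Agmon length $\ell(t)$ of the path is less than $d_E(x,M_E)$, as otherwise the total length would be at least $d(E)$. Thus $-\ell'=q^{1/2}\ge c\ell^{1/3}$ outside $B_{R_0}$. Therefore the final part of the path outside $B_{R_0}$ has Euclidean length at most $Cd(a_0)^{2/3}$.
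\end{proof}

\begin{lemma}\label{weight}
For $\ve>0$ there are $\omega\in C_b^\infty$ and a constant $\omega_\infty$ with $0\le\omega\le\omega_\infty$ and $|\omega-\sigma_E|\le\ve$, such that $\omega=\omega_\infty$ outside a compact subset of $\{\sigma_E<d(E)\}$ and
\begin{equation}\label{adm}
\omega=0\text{ near }U_E,\qquad \inf_{\supp\partial\omega}\bigl(q-|\partial\omega|^2\bigr)>0.
\end{equation}
\end{lemma}
\begin{proof}
For small $\ve'>0$, the gradient of $(1-\ve')(\min\{\sigma_E,d(E)-\ve'\}-\ve')_+$ is bounded by $(1-\ve')q_+^{1/2}$. It is supported in the compact set $\{\ve'\le\sigma_E\le d(E)-\ve'\}$, on which $q>0$. It suffices to mollify this function at a small scale.
\end{proof}

\begin{lemma}\label{inst}
If $E\in[a_0,b]$ is a regular value of $V_\beta$, there is an instanton at energy $E$.
\end{lemma}
\begin{proof}
Set $D_-=d_E(\cdot,U_E)$ and $D_+=d_E(\cdot,M_E)$. On the compact set $\{D_-=d(E)/2\}$, the minimum of $D_+$ is $d(E)/2$. Start from a minimum point in the Riemannian manifold $(\{q>0\},q\,dx^2)$ and minimize $D_\pm$ over small geodesic spheres, as in the Hopf--Rinow theorem. This gives a geodesic along which $D_-$ increases at unit rate and $D_-+D_+=d(E)$, and which continues as long as $q>0$. It is bounded by Lemma~\ref{ball}.

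Parametrized by $|\dot y|=2q^{1/2}$, the geodesic solves $\ddot y=2\partial q(y)$, and $\int2q(y)\,dt\le d(E)$. If its time interval were unbounded, $q(y)$, $\dot y$ and $\ddot y$ would tend to zero by uniform continuity, and $E$ would be a critical value. So the interval is bounded, and $q=0$, $\dot y=0$ at both ends. The first end has $D_-<d(E)$ and so lies in $U_E$. In the same way the second end lies in $M_E$.
\end{proof}

\subsection{The complex distortion}
We recall the construction of \cite[Section 2]{K}. One takes a smoothed convex cone $\widetilde C$, a concave function $F$ which is a mollified negative multiple of $\mathrm{dist}(\cdot,\widetilde C)$, and $v=\partial F\in C_b^\infty$. The cone can be taken so large that $v=0$ on $B_{R+3}$. Conjugating $P$ by the change of variables $x\mapsto x+\theta v(x)$ and continuing in $\theta$ gives
\[P_\theta=-\h^2\sum_{i,j}\partial_ig_\theta^{ij}\partial_j+\h^2r_\theta+\beta x_1+\beta\theta v_1+V(x+\theta v),\qquad g_\theta=(I+\theta F'')^{-2},\]
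where $r_\theta=\OO(|\theta|)$ is supported in $\supp v$. We use the following facts from \cite{K} for $\theta\in-i(0,\theta_0]$, with $\theta_0>0$ small.
\begin{itemize}
\item[(a)] $|v|\le Cv_1$ and $|F''|\le C(1+(x_1)_-)^{-1}$. The set $\{v_1<1,\ x_1\le C\}$ is bounded for each $C$ (subsection 2.1 there).
\item[(b)] $\im g_\theta\le0$ and $\im(\beta\theta v_1+V(x+\theta v))\le-\frac\beta2|\theta|v_1$ (Lemma 2.1 there and its proof).
\item[(c)] $P_\theta$ is closed on $D(P)$ with core $C_c^\infty$. Its spectrum in $\{\im z>\beta\im\theta\}$ is discrete and equals $\mathrm{Res}(P)$, with algebraic multiplicities. For $\chi\in C_c^\infty(B_{R+3})$ we have $\chi R_+(z)\chi=\chi(z-P_\theta)^{-1}\chi$ (Theorem 1 and Propositions 2.1, 2.2 there).
\item[(d)] For fixed $\theta$, a compact subset of $\{\im z>\beta\im\theta\}$ contains $\OO(\h^{-n})$ resonances. On it, $\|(P_\theta-z)^{-1}\|\le C\exp(C\h^{-n}\log\delta^{-1})$ if $\mathrm{dist}(z,\mathrm{Res}(P))\ge\delta$ and $0<\delta<1/2$ (Remark 2.3 there).
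\end{itemize}

Except in subsection 3.2, we take $\theta=-i\h$. Then $\h^{-1}(P_\theta-P)$ is a second order semiclassical differential operator with bounded coefficients. Its principal symbol is $-i(\beta v_1+\partial V\cdot v-2\langle F''\xi,\xi\rangle)$. At a zero of $v_1$, the bound $|v|\le Cv_1$ shows that $v$ vanishes to second order. Hence
\begin{equation}\label{vanish}
\text{the principal symbol of $\h^{-1}(P_\theta-P)$ vanishes over }\{v_1=0\}.
\end{equation}
With a large constant $C_0$, we define the quadratic form
\[Q(u)=-\im(P_\theta u,u)+C_0\h^3\|u\|^2_{\supp v},\qquad u\in D(P).\]

\begin{lemma}\label{form}
For small $\h$, $\ \frac{\beta\h}2\int v_1|u|^2dx\le Q(u)\le C\h\|u\|(\|u\|+\|P_\theta u\|)$.
\end{lemma}
\begin{proof}
We may assume $u\in C_c^\infty$. The first inequality follows from (b). Take a smooth function $\nu(x_1)>0$ equal to $1$ for $x_1\ge-1$ and to $|x_1|^{-1}$ for $x_1\le-2$. By (a), $Q(u)\le C\h\int(|u|^2+\nu|\h\partial u|^2)dx$. Since $|\partial\nu|\le C\nu$ and $\nu x_1\ge-C$, integration by parts gives $\re(P_\theta u,\nu u)\ge\frac12\int\nu|\h\partial u|^2dx-C\|u\|^2$. This proves the second inequality.
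\end{proof}

For real $\omega\in C_b^\infty$ we write $P_{\theta,\omega}=e^{\omega/\h}P_\theta e^{-\omega/\h}$.

\begin{lemma}\label{ell}
Let $z$ lie in a bounded set and let $V_\beta-\re z-|\partial\omega|^2\ge\delta>0$ on $Y\subset\R^n$. Then, for small $\h$ and $w\in e^{\omega/\h}D(P)$,
\[\|w\|_{H^1_\h(Y)}\le C\|(P_{\theta,\omega}-z)w\|+C\h^2\|w\|.\]
\end{lemma}
\begin{proof}
We may assume $w\in C_c^\infty$. The hypothesis holds with $\delta/2$ on a uniform neighborhood of $Y$. For real $\chi\in C_b^\infty$ supported there, integration by parts gives
\[\re((P_{\theta,\omega}-z)w,\chi^2w)\ge c\|\chi w\|^2_{H^1_\h}-C\h^2\|w\|^2_{\supp\chi}.\]
Thus $\|\chi w\|_{H^1_\h}\le C\|(P_{\theta,\omega}-z)w\|+C\h\|w\|_{\supp\chi}$. Apply this twice with nested cutoffs.
\end{proof}

\begin{lemma}\label{defect}
Along a sequence $\h\to0$, let $u\in D(P)$, $\|u\|=1$, $z\to E\in\R$, $\im z=o(\h)$ and $\|(P_\theta-z)u\|=o(\h)$. Then every defect measure $\mu$ of $u$ is an $H_p$-invariant probability measure supported in the compact set $\{p=E,\ v_1=0\}$.
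\end{lemma}
\begin{proof}
We have $Q(u)=o(\h)$, so $\int v_1|u|^2dx\to0$. By Lemma~\ref{ell}, the mass of $u$ in $\{x_1\ge C\}$ tends to zero for large $C$. By (a), no mass escapes to infinity in $x$. By local elliptic estimates, none escapes in $\xi$. So $\mu$ is a probability measure supported over $\{v_1=0\}$. Now \eqref{vanish} gives $\fa^W(P-\re z)u=o(\h)$ for all $\fa\in C_c^\infty(T^*\R^n)$. It follows in the standard way that $\mu$ is supported in $\{p=E\}$ and is invariant.
\end{proof}

\section{The Weyl law with trapping outside the wells}
This section proves Theorem~\ref{T4}, and Assumption 3 is not used in it.

\subsection{Schur vectors and the upper bound}
Let $\gamma=o(\h)$. Let $z_1,\dots,z_N$ be the resonances in $[a,b]-i[0,\gamma]$, repeated according to multiplicity and ordered by increasing real part. By (d), $N=\OO(\h^{-n})$. By (c) and Schur's theorem, the sum of the corresponding generalized eigenspaces of $P_\theta$ has an orthonormal basis $e_1,\dots,e_N$ with
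\[f_k:=(P_\theta-z_k)e_k=\sum_{j<k}c_{jk}e_j.\]
Set $m_k=\|e_k\|_{\supp v}$. We have $(P_\theta e_k,e_k)=z_k$, and $(e_k,P_\theta e_j)=0$ for $j<k$. Denoting also by $Q$ the associated Hermitian form, we obtain
\begin{equation}\label{schur}
Q(e_k)=|\im z_k|+C_0\h^3m_k^2,\qquad c_{jk}=-2iQ(e_k,e_j)+2iC_0\h^3(1_{\supp v}e_k,e_j).
\end{equation}

\begin{lemma}\label{quasi}
$\max_k\|f_k\|=o(\h)$.
\end{lemma}
\begin{proof}
Let $A$ and $B\ge0$ be the matrices of $P_\theta$ and $Q$ in the basis $(e_k)$. Lemma~\ref{form} gives $\|B\|\le C\h(1+\|A\|)$. Taking the strictly upper triangular part of an $N\times N$ matrix multiplies its norm by at most $1+\log_2N$. Indeed, repeated bisection of the index set writes this part as a sum of that many matrices, each a direct sum of submatrices.

Hence \eqref{schur} gives $\|A\|\le C+C(\|B\|+\h^3)\log\h^{-1}$. It follows that $\|B\|\le C\h$, and
\[\|f_k\|\le2\|Be_k\|+C\h^3\le2\|B\|^{1/2}Q(e_k)^{1/2}+C\h^3=o(\h).\qedhere\]
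\end{proof}

Thus Lemma~\ref{defect} applies to the Schur vectors $e_k$.

\begin{lemma}\label{count}
Let $J(\h)\subset\{1,\dots,N\}$ and let $K'$ be compact. If all defect measures of all sequences $e_{k(\h)}$ with $k(\h)\in J(\h)$ are supported in $K'$, then $\limsup(2\pi\h)^n\#J(\h)\le\Vol(K')$.
\end{lemma}
\begin{proof}
Take $\fa\in C_c^\infty(T^*\R^n;[0,1])$ equal to $1$ on $K'$. The defect measures have mass one, so $\|\fa^We_k\|\to1$ uniformly for $k\in J(\h)$. Therefore
\[(1-o(1))\#J(\h)\le\|\fa^W\|^2_{\mathrm{HS}}=(2\pi\h)^{-n}\int\fa^2\,dx\,d\xi.\]
Let the support of $\fa$ shrink to $K'$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T4}]
Let $K'$ be the union of the orbits contained in $\{a\le p\le b,\ v_1=0\}$. It is a compact subset of $K_{[a,b]}$. By Lemma~\ref{defect}, we can apply Lemma~\ref{count} with $J=\{1,\dots,N\}$.
\end{proof}

\subsection{The lower bound}
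\begin{proof}[Proof of the lower bound in Theorem~\ref{T4}]
We may take $\gamma=e^{-S_*/(2\h)}$. Let $\delta>0$ be small and $E=b-\delta$. Since $d(E)>S_*/2$, we can choose $\omega$ in Lemma~\ref{weight} with $\omega_\infty>S_*/2$. Take a smooth open set $\Omega\subset B_R$ which contains the closure of $\{\omega<\omega_\infty\}$ and satisfies $\overline\Omega\cap M_E=\emptyset$.

Let $u_1,\dots,u_{N'}$ be orthonormal Dirichlet eigenfunctions of $P$ in $\Omega$ for all the eigenvalues $\lambda_j\in[a+\delta,b-\delta]$. The usual Weyl law gives
\begin{equation}\label{dir}
(2\pi\h)^nN'\to\Vol(\Ki\cap\{a+\delta\le p\le b-\delta\}).
\end{equation}
We have Agmon's identity
\[\|\h\partial(e^{\omega/\h}u_j)\|^2+\int_\Omega(V_\beta-\lambda_j-|\partial\omega|^2)e^{2\omega/\h}|u_j|^2dx=0.\]
The factor in parentheses is bounded below by a positive constant on $\Omega\cap\supp\omega$, so $\|e^{\omega/\h}u_j\|_{H^1_\h}\le C$. With $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the closure of $\{\omega<\omega_\infty\}$, we get
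\begin{equation}\label{qm}
\|(1-\chi)u_j\|+\|(P-\lambda_j)\chi u_j\|\le Ce^{-\omega_\infty/\h}.
\end{equation}

Here we use $P_\theta$ with a fixed $\theta$. By the counting bound in (d), we can choose $a'\in[a,a+\delta/2]$, $b'\in[b-\delta/2,b]$ and $\gamma'\in[\gamma/2,\gamma]$ such that the bottom and the vertical sides of
\[\mathcal R=[a',b']+i[-\gamma',\alpha],\qquad\alpha=\h^{n+2}\gamma,\]
are at distance at least $\h^{n+1}\gamma$ from $\mathrm{Res}(P)$. Take $\chi_1\in C_c^\infty(B_{R+3})$ equal to $1$ on $\Omega$. Let $\Pi$ be the orthogonal projection onto $\chi_1$ times the sum of the generalized eigenspaces of $P_\theta$ for the eigenvalues in $\mathcal R$. Then $\mathrm{rank}\,\Pi\le N(\gamma)$, and
\[G(z)=(I-\Pi)\chi_1R_+(z)\chi_1\]
is holomorphic in $\mathcal R$. Its norm is at most $C/\alpha$ on the top side and, by (d), at most $\exp(C\h^{-n-1})$ on the other sides. For $\lambda\in[a+\delta,b-\delta]$, the function
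\[G(z)\exp\bigl(-\h^{-n-2}(z-\lambda)^2-i(z-\lambda)/\alpha\bigr)\]
is therefore bounded by $C/\alpha$ on $\partial\mathcal R$. By the maximum principle, $\|G(\lambda)\|\le C/\alpha$.

The identity $(I-\Pi)\chi u_j=G(z)(z-P)\chi u_j$ holds for $\im z>0$, and hence at $z=\lambda_j$. By \eqref{qm} and $\omega_\infty>S_*/2$, we get $\|(I-\Pi)u_j\|\to0$ uniformly in $j$. Thus
\[(1-o(1))N'\le\sum_j\|\Pi u_j\|^2\le\mathrm{rank}\,\Pi\le N(\gamma).\]
We use \eqref{dir} and let $\delta\to0$. The level sets of $p$ have measure zero, so the proof is complete.
\end{proof}

\section{Upper bounds on the widths}
In the rest of the paper Assumption 3 holds as well, and the Schur vectors are those for $\gamma=\h^2$. We first prove an Agmon estimate by a contradiction argument in the style of Burq~\cite{B2}.

\begin{prop}\label{agmon}
Let $E\in[a_0,b]$ and let a real $\omega\in C_b^\infty$ satisfy \eqref{adm}. There is $\delta>0$ such that, for small $\h$, $u\in D(P)$ and $z\in[a,b]-i[0,\h^2]$ with $\re z\le E+\delta$,
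\[\|e^{\omega/\h}u\|\le C\|u\|+C\h^{-1}\|e^{\omega/\h}(P_\theta-z)u\|.\]
\end{prop}
\begin{proof}
We may assume $u\in C_c^\infty$. Choose $\delta$ smaller than the infimum in \eqref{adm} and such that $\omega=0$ near $U_{\min\{b,E+\delta\}}$. If the estimate fails, there is a sequence $w=e^{\omega/\h}u$ with $\|w\|=1$, $\|u\|\to0$, $\|(P_{\theta,\omega}-z)w\|=o(\h)$ and $z$ convergent.

Lemma~\ref{ell} gives $\|w\|_{H^1_\h(\supp\partial\omega)}=o(\h)$. The operator $P_{\theta,\omega}-P_\theta$ is of first order with bounded coefficients supported in $\supp\partial\omega$. Hence $\|(P_\theta-z)w\|=o(\h)$. By Lemma~\ref{defect} and Assumption 3, a defect measure of $w$ is a probability measure supported over $U_{\min\{b,E+\delta\}}$. But $w=u\to0$ near this set, a contradiction.
\end{proof}

The next proposition shows that the Schur vectors are quasimodes whose errors are as small as the widths. It lets us work without any information on spectral gaps or multiplicities.

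\begin{prop}\label{upper}
For $E\in[a_0,b]$ and $\ve>0$ there is $\delta>0$ such that, for small $\h$,
\[|\im z_k|+\|f_k\|\le e^{-(2d(E)-\ve)/\h}\qquad\text{whenever }\re z_k\le E+\delta.\]
\end{prop}
\begin{proof}
Take $\omega$ from Lemma~\ref{weight} with $2\omega_\infty>2d(E)-\ve$, and set $\tau=e^{-\omega_\infty/\h}$. For $z$ as in Proposition~\ref{agmon},
\begin{equation}\label{out}
\|u\|_{\{|x|\ge R\}}\le C_1\tau\|u\|+C_1\h^{-1}\|(P_\theta-z)u\|.
\end{equation}
Let $u$ be a normalized eigenfunction for $z_k$, and let $\chi\in C_c^\infty(B_{R+2};[0,1])$ be equal to $1$ on $B_{R+1}$. By \eqref{out} and interior elliptic estimates,
\[\im z_k\int\chi|u|^2dx=\h^2\im\int(\partial u\cdot\partial\chi)\,\overline u\,dx=\OO(\tau^2).\]
Thus $|\im z_k|\le C\tau^2$.

We show by induction that $m_k\le2C_1\tau$. Suppose this holds for all $j<k$. By \eqref{schur} and the Cauchy--Schwarz inequality for $Q\ge0$, we have $|c_{jk}|\le C\tau(\tau+m_k)$. Hence
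\[\|f_k\|\le C\h^{-n/2}\tau(\tau+m_k),\]
with $C$ independent of $k$. Then \eqref{out} gives $m_k\le C_1\tau+C\h^{-1-n/2}\tau(\tau+m_k)$. This implies $m_k\le2C_1\tau$ for small $\h$, uniformly in $k$. Consequently $\|f_k\|\le C\h^{-n/2}\tau^2$.
\end{proof}

\section{Lower bounds on the widths}
We show that a state which is too long-lived must be exponentially small at every entry point.

\begin{prop}\label{key}
Let $y_0$ be an entry point at energy $E\in[a_0,b]$, and let $S>2d(E)$ and $L=\frac32d(E)$. Along a sequence $\h\to0$, let $z\in[a,b]-i[0,e^{-S/\h}]$ and $u\in D(P)$ satisfy
\[z\to E,\qquad\|u\|=1,\qquad(P_\theta u,u)=z,\qquad\|(P_\theta-z)u\|\le e^{-L/\h}.\]
Then $\|u\|_{B(y_0,r)}\le e^{-r/\h}$ for some $r>0$ and all small $\h$ in the sequence.
\end{prop}

In subsections 5.1 and 5.2, $u$ and $z$ are as in this proposition. We denote the instanton by $y(t)$, $0\le t\le t_1$, with $y(0)=y_0$. Define the local decay rate
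\[\psi(x)=\sup_{r>0}\ \liminf_{\h\to0}\bigl(-\h\log\|u\|_{B(x,r)}\bigr)\in[0,\infty].\]
It is lower semicontinuous, and we must prove $\psi(y_0)>0$. For the weights $\omega$ of Lemma~\ref{weight} with small $\ve$, Proposition~\ref{agmon} gives $\|e^{\omega/\h}u\|\le C$. Hence
\begin{equation}\label{psi}
\psi\ge\sigma_E.
\end{equation}
For real $\varphi$ we have $e^{\varphi/\h}(P-E)e^{-\varphi/\h}=p_1^W+ip_2^W$, where
\[p_1=|\xi|^2-|\partial\varphi|^2+q,\qquad p_2=2\xi\cdot\partial\varphi.\]

\subsection{Reverse Agmon estimate}
We test $\psi$ by smooth functions touching it from below, as in the theory of viscosity solutions. Note that $\|(P-\re z)u\|_{B_{R+3}}\le2e^{-L/\h}$.

\begin{lemma}\label{touch}
Let $x_*\in B_{R+3}$ and $\psi(x_*)<L$. Let $\varphi$ be smooth near $x_*$, and suppose that $\psi-\varphi$ has a local minimum at $x_*$. Then there is $\xi\in\R^n$ such that, at $(x_*,\xi)$, $p_1=p_2=0$ and
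\[H_{p_1}p_2=4\langle\varphi''\xi,\xi\rangle+4\langle\varphi''\partial\varphi,\partial\varphi\rangle-2\partial q\cdot\partial\varphi\le0.\]
\end{lemma}
\begin{proof}
Replacing $\varphi$ by $\varphi-|x-x_*|^4$, we may assume that the minimum $\ell=\psi(x_*)-\varphi(x_*)$ is strict. If there is no such $\xi$, H\"ormander's subellipticity condition holds near $x_*$ for all energies near $E$. The Carleman estimate \cite[Section 7.2]{Z} then gives
\[\h^{1/2}\|e^{\varphi/\h}\chi u\|\le C\|e^{\varphi/\h}(P-\re z)\chi u\|\]
for a cutoff $\chi$ with small support which equals $1$ near $x_*$.

For some $\ve>0$ we have $\psi-\varphi\ge\ell+3\ve$ near $\supp\partial\chi$, by lower semicontinuity, and $L-\varphi\ge\ell+3\ve$ near $\supp\chi$. Cover $\supp\partial\chi$ by finitely many small balls, and use interior elliptic estimates to bound $\h\partial u$ there. This shows that the right side is $\OO(e^{-(\ell+2\ve)/\h})$. Thus $\psi(x_*)-\varphi(x_*)\ge\ell+\ve$, which is absurd.
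\end{proof}

\begin{lemma}\label{reverse}
If $\psi(y_0)=0$, then $\psi(y(t))=\sigma_E(y(t))$ for $0\le t\le t_1$.
\end{lemma}
\begin{proof}
Since the instanton is minimizing and $|\dot y|^2/4=q(y)$,
\[\sigma_E(y(t))=\int_0^t\bigl(|\dot y|^2/4+q(y)\bigr)dt'.\]
By \eqref{psi} and lower semicontinuity, the set of $t$ for which the claim holds is closed. So it suffices to assume the claim at some $t_0<t_1$ and to prove it at $t_0+T_0$ for all small $T_0>0$. Set $\bar y=y(t_0+T_0)$ and $s=\sigma_E(\bar y)$.

\emph{Step 1: the action.} For $0<T\le T_0$, let
\[\cA(x,T)=\min\Bigl\{\int_0^T\bigl(|\dot c|^2/4+q(c)\bigr)dt\ \Big|\ c(0)=x,\ c(T)=\bar y\Bigr\}.\]
Since $q''$ is bounded and $T_0$ is small, the functional is uniformly convex on the paths ending at $\bar y$. So the minimizer $c$ is the unique solution of $\ddot c=2\partial q(c)$ with these end points, and $\cA$ is smooth and convex in $x$. It is also smooth jointly in $(x,T)$. With $\zeta=\dot c(0)/2$,
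\begin{equation}\label{act}
\partial_x\cA=-\zeta,\qquad\partial_T\cA=q(x)-|\zeta|^2,\qquad\partial_x^2\cA\le T^{-1}I.
\end{equation}
The last bound follows by using the variations $c(t)+(1-t/T)\xi$. As $q(\bar y)\ge0$ and $\partial q$ is bounded, we also have
\begin{equation}\label{coer}
\cA(x,T)\ge(8T)^{-1}\max_t|c(t)-\bar y|^2-CT^3.
\end{equation}
Thus the minimizers with $\cA\le s+1$ stay within $\OO(T_0^{1/2})$ of $\bar y$. They lie in $B_{R+3}$, and also in $\{q>0\}$ if $t_0>0$.

Define $\Psi(T)=\min_x(\psi(x)+\cA(x,T))$. We claim that
\begin{equation}\label{Psi}
\Psi(T)\le s+\OO((T-T_0)^2)\quad\text{as }T\uparrow T_0,\qquad\Psi(T_0)=s.
\end{equation}
For the upper bound take $x=y(t_0)$, where $\partial_T\cA(x,T_0)=0$. It remains to see that $\Psi(T_0)\ge s$. If $t_0>0$, the relevant paths lie in $\{q>0\}$, so that $\cA(x,T_0)\ge d_E(x,\bar y)$, and we use \eqref{psi}. If $t_0=0$, then $\partial_x\cA(y_0,T_0)=0$. By convexity $\cA(x,T_0)\ge\cA(y_0,T_0)=s$, and we use $\psi\ge0$.

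\emph{Step 2: a penalized minimum.} We shall prove that $\Psi(T)\le s$ for all $T<T_0$. This is enough: by \eqref{coer} the minimum points tend to $\bar y$ as $T\to0$, and lower semicontinuity gives $\psi(\bar y)\le s$.

Suppose that $\Psi(T')>s$ for some $T'<T_0$. For small $\eta>0$, set $\Phi(x,T)=\cA(x,T)-\eta T^{-4}$, and let $(x_*,T_*)$ minimize $\psi(x)+\Phi(x,T)$ over $\R^n\times[T',T_0]$. Taking $T$ slightly below $T_0$ in \eqref{Psi}, we see that the minimum is less than $s-\eta T_0^{-4}$. Hence $T'<T_*<T_0$ if $\eta$ is small. Moreover $\cA(x_*,T_*)\le s+1$ and, by \eqref{coer}, $\psi(x_*)<L$. Let $c$ and $\zeta$ correspond to $(x_*,T_*)$. The equation $\partial_T\Phi=0$ reads
\[g:=|\zeta|^2-q(x_*)=4\eta T_*^{-5}>0.\]

We check that $\zeta\ne0$. This is clear if $t_0>0$, since then $q(x_*)>0$. Let $t_0=0$, and let $X(x,T)$ be the solution of $\ddot X=2\partial q(X)$ which starts at rest at $x$. Then $\partial_xX=I+\OO(T^2)$ and $\partial_TX=2T\partial q(x)+\OO(T^3)$. So $X(x,T)=\bar y$ has a unique solution $x(T)=\bar y+\OO(T^2)$. Since $\partial q(y_0)\ne0$, because the instanton is not constant,
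\[\frac d{dT}q(x(T))=-2T|\partial q(x(T))|^2+\OO(T^3)<0,\qquad0<T\le T_0.\]
As $x(T_0)=y_0$, we get $q(x(T_*))>0$. If $\zeta=0$, then $x_*=x(T_*)$, which contradicts $q(x_*)=-g<0$.

\emph{Step 3: the Carleman weight.} Set
\[T(x)=T_*-\frac{\zeta\cdot(x-x_*)}{2|\zeta|^2},\qquad\varphi(x)=-\Phi(x,T(x)).\]
Then $\psi-\varphi$ has a local minimum at $x_*$, and $\partial\varphi(x_*)=\zeta$. If $p_1=p_2=0$ at $(x_*,\xi)$, then $\xi\cdot\zeta=0$ and $|\xi|^2=g$. Since $T(x)$ is constant in the direction $\xi$, \eqref{act} gives
\begin{equation}\label{h1}
\langle\varphi''\xi,\xi\rangle\ge-g/T_*.
\end{equation}
Next, $T(c(t))=T_*-t+\OO(t^2)$ and $\partial_T\Phi(x_*,T_*)=0$. Therefore
\begin{align*}
\varphi(c(t))&=-\Phi(c(t),T_*-t)+\OO(t^3)\\
&=-\cA(x_*,T_*)+\int_0^t\bigl(|\dot c|^2/4+q(c)\bigr)dt'+\eta(T_*-t)^{-4}+\OO(t^3).
\end{align*}
We differentiate twice at $t=0$, using $\dot c=2\zeta$ and $\ddot c=2\partial q$:
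\begin{equation}\label{h2}
4\langle\varphi''\zeta,\zeta\rangle+2\zeta\cdot\partial q=4\zeta\cdot\partial q+5g/T_*.
\end{equation}
By \eqref{h1} and \eqref{h2}, $H_{p_1}p_2\ge g/T_*>0$ at every zero of $p_1+ip_2$ over $x_*$. This contradicts Lemma~\ref{touch}.
\end{proof}

\begin{remark}
Given \eqref{psi}, this proof is local near the instanton. It uses neither analyticity nor the electric field, and the instanton need not be isolated or non-degenerate.
\end{remark}

\subsection{Crossing the boundary of the sea}
\begin{lemma}\label{exit}
$\psi(y(t_1))>d(E)$.
\end{lemma}
\begin{proof}
We write $d=d(E)$ and choose small constants $\eta,\ve,\eta'>0$ in this order. Take $\kappa\in C^\infty(\R^n;[0,1])$ equal to $0$ on $B_R$ and to $1$ outside $B_{R+1}$, and set $q_\eta=q-2\eta\kappa$.

\emph{Step 1: the classical flow.} By Assumption 3, $q$ has no critical zero outside $O$. Also $\partial q\to(\beta,0)$ as $|x|\to\infty$ with $x_1$ bounded. So for small $\eta$ we have $q>3\eta$ on $\partial O$ and
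\begin{equation}\label{grad}
|\partial q|\ge c_0>0\quad\text{on }\{|q|\le3\eta\}\setminus O,
\end{equation}
with $c_0$ independent of $\eta$. The compact set $\mathcal K=\{p=E,\ v_1=0,\ x\notin O\}$ contains no complete orbit. Hence the orbit segments contained in it have uniformly bounded duration. We claim that, for small $\eta$,
\begin{equation}\label{seg}
\begin{gathered}
\text{no orbit segment in $\mathcal K$ has $q_\eta=-\eta$ at both ends}\\
\text{and $q_\eta<-\eta$ in between.}
\end{gathered}
\end{equation}
Suppose that there are such segments for a sequence $\eta\to0$. At their ends $|\xi|^2=-q\le\eta$. So a subsequence converges to a segment, of some duration $T\ge0$, which is at rest at both ends. If $T>0$, time reversal shows that the limit is part of a periodic orbit, contrary to Assumption 3. If $T=0$, then $\xi\to0$ on the whole segment. By \eqref{grad}, we then have $H_p^2q_\eta=4\langle q_\eta''\xi,\xi\rangle-2\partial q\cdot\partial q_\eta<0$ there. But a concave function cannot fall below its two equal end values. This proves \eqref{seg}.

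\emph{Step 2: the weight.} Let $Y=\{|x|\ge R+1,\ q\ge\eta\}$. Take $\omega_1\in C_b^\infty(\R^n;[0,1])$ equal to $1$ on $Y$ and supported in $\{|x|>R,\ q>\eta/2\}$. If $c=c(\eta)>0$ is small, $\omega+2c\omega_1$ satisfies \eqref{adm} for every $\omega$ from Lemma~\ref{weight}. So Proposition~\ref{agmon} gives
\begin{equation}\label{Y}
\|u\|_Y\le e^{-(d+c)/\h}.
\end{equation}

Take a non-decreasing $f\in C_b^\infty(\R)$ with $f=0$ on $(-\infty,-\eta]$ and $f'(0)>0$. Take $\chi\in C_b^\infty(\R^n;[0,1])$ equal to $1$ on $\{q_\eta\le\eta'\}\setminus O$ and to $0$ on $O\cup\{q_\eta\ge2\eta'\}$, where $2\eta'\le\eta$. Set
\[\varphi=-\ve f(q_\eta)\le0,\qquad w=e^{\varphi/\h}\chi u,\qquad\lambda=d+\ve f(0)+\tfrac18\ve f'(0)\eta'.\]
We take $\ve$ so small that $\lambda<\min\{d+c,S/2,L\}$.

On $\supp\partial\chi\cap B_R$ we have $\eta'\le q\le2\eta'$. Descending along $-\partial q$ and using \eqref{grad}, we get $d_E(x,M_E)\le C\eta'^{3/2}$ there. Outside $B_R$ we have $\sigma_E=d$. Hence, if $\eta'$ is small compared with $\ve^2$,
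\[\sigma_E-\varphi\ge d-C\eta'^{3/2}+\ve f(\eta')\ge\lambda+\tfrac18\ve f'(0)\eta'\quad\text{on }\supp\partial\chi.\]
For $\omega$ from Lemma~\ref{weight}, Proposition~\ref{agmon} and Lemma~\ref{ell} show that $e^{\omega/\h}u$ is bounded in $H^1_\h(\supp\partial\chi)$. Taking $\omega$ close to $\sigma_E$, we obtain
\begin{equation}\label{weq}
\|(P_{\theta,\varphi}-z)w\|=\OO(\h^\infty)e^{-\lambda/\h}.
\end{equation}
We shall prove that $\|w\|\le e^{-\lambda/\h}$ for small $\h$. This gives the lemma, because $\chi=1$ near $y(t_1)$ and $\varphi(y(t_1))=-\ve f(0)$.

\emph{Step 3: a defect measure.} Suppose that $\|w\|>e^{-\lambda/\h}$ along a subsequence, and let $\mu$ be a defect measure of $\widetilde w=w/\|w\|$. On $\supp v\setminus Y$ we have $q_\eta<-\eta$ and so $w=u$. By Lemma~\ref{form}, $(P_\theta u,u)=z$ and \eqref{Y},
\[\int v_1|w|^2dx\le C\h^{-1}e^{-S/\h}+C\h^2\bigl(\|w\|^2+e^{-2(d+c)/\h}\bigr)=o(\|w\|^2).\]
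Moreover $x_1$ is bounded above on $\supp\chi$. As in Lemma~\ref{defect}, it follows from \eqref{weq} and \eqref{vanish} that $\mu$ is a probability measure supported in the compact set $\{p_1=p_2=0,\ v_1=0,\ x\in\supp\chi\}$, and that
\begin{equation}\label{micro}
\fa^W(p_1^W+ip_2^W+E-\re z)\widetilde w=o(\h)\quad\text{for all }\fa\in C_c^\infty(T^*\R^n).
\end{equation}
On the open set $Z=\{q_\eta<-\eta\}\setminus\overline O$ we have $\varphi=0$. So the orbit of a point of $\supp\mu$ over $Z$ remains in $\supp\mu\cap\mathcal K$ as long as it stays over $Z$. It must leave $Z$ in both time directions, which is impossible by \eqref{seg}. Therefore, on $\supp\mu$,
\begin{equation}\label{layer}
x\notin O,\qquad-\eta\le q\le3\eta,\qquad|\xi|^2=|\partial\varphi|^2-q\le\eta+C_\eta\ve^2.
\end{equation}

\emph{Step 4: a positive commutator.} Take $0\le\chi_1\in C_c^\infty(T^*\R^n)$ equal to $1$ near $\supp\mu$, and set $\fa=-2\chi_1\,\xi\cdot\partial q_\eta$. Then
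\[\fa p_2=4\ve\chi_1f'(q_\eta)(\xi\cdot\partial q_\eta)^2\ge0.\]
By \eqref{micro} and the Weyl calculus,
\begin{align*}
o(\h)&=\im\bigl((p_1^W+ip_2^W)\widetilde w,\fa^W\widetilde w\bigr)\\
&=\frac\h2\bigl((H_{p_1}\fa)^W\widetilde w,\widetilde w\bigr)+\bigl((\fa p_2)^W\widetilde w,\widetilde w\bigr)+\OO(\h^2).
\end{align*}
The Fefferman--Phong inequality gives $(\fa p_2)^W\ge-C\h^2$. Thus $\int H_{p_1}\fa\,d\mu\le0$. On the other hand, \eqref{grad} and \eqref{layer} give, on $\supp\mu$,
\[H_{p_1}\fa=-4\langle q_\eta''\xi,\xi\rangle+2\partial(q-|\partial\varphi|^2)\cdot\partial q_\eta\ge2c_0^2-C\eta-C_\eta\ve^2.\]
This is positive if $\eta$ and then $\ve$ are small, a contradiction.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Proposition~\ref{key}]
If $\psi(y_0)=0$, Lemma~\ref{reverse} gives $\psi(y(t_1))=d(E)$, contrary to Lemma~\ref{exit}. So $\psi(y_0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
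The upper bound follows from Proposition~\ref{upper}. Suppose that $|\im z|\le e^{-S/\h}$ along a subsequence for some $S>2d(E)$. Proposition~\ref{key} applies at every point of $\Sigma$. By compactness, $u$ is exponentially small in a neighborhood of $\Sigma$ along this subsequence, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
Let $E\in(a_0,b)$ satisfy $2d(E)>S$. Theorem~\ref{T4} on $[a,E]$ gives at least $(2\pi\h)^{-n}(\Vol(K_{[a,E]})-o(1))$ resonances in $[a,E]-i[0,\h^2]$. By Proposition~\ref{upper}, their widths are at most $e^{-S/\h}$. We take the supremum over such $E$. Since $d$ is strictly decreasing, this yields the lower bound in Theorem~\ref{T2}. If $S\le S_*$, all $E\in(a_0,b)$ are allowed, and \eqref{weyl} follows from the upper bound in Theorem~\ref{T4}.

Now let $J(\h)=\{k\mid|\im z_k|\le e^{-S/\h}\}$. Let $y_0$ be an entry point at an energy $E$ with $2d(E)<S$. We claim that there is $r>0$ such that
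\begin{equation}\label{unif}
\|e_k\|_{B(y_0,r)}\le e^{-r/\h}\quad\text{if }\h<r,\ k\in J(\h),\ |\re z_k-E|<r.
\end{equation}
Otherwise, letting $r\to0$, we obtain a sequence of Schur vectors with $z_k\to E$ which violates the conclusion of Proposition~\ref{key}. This is impossible, since by Proposition~\ref{upper} the sequence satisfies its hypotheses.

By \eqref{unif} and Lemma~\ref{defect}, all defect measures of the vectors $e_k$, $k\in J(\h)$, vanish on the open invariant set
\[\mathcal U(y_0)=\bigcup_{t\in\R}\exp(tH_p)\{(x,\xi)\mid|x-y_0|<r,\ |p-E|<r\}.\]
Let $K'$ be the compact set obtained by removing all these sets $\mathcal U(y_0)$ from $K_{[a,b]}$. Lemma~\ref{count} gives
\[\limsup_{\h\to0}(2\pi\h)^nN(e^{-S/\h})\le\Vol(K').\]

If $S>S_*$, Sard's theorem provides a regular value $E\in(a_0,b)$ with $2d(E)<S$, and Lemma~\ref{inst} provides an entry point $y_0$ at this energy. The point $(y_0,0)\in\mathcal U(y_0)$ is an interior point of $K_{[a,b]}$. Hence $\Vol(K')<\Vol(K_{[a,b]})$, which completes the proof of Theorem~\ref{T1}.

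Under the additional hypothesis of Theorem~\ref{T2}, almost every point of $K_{[a,b]}\cap\{2d(p)<S\}$ belongs to some $\mathcal U(y_0)$. Hence $\Vol(K')\le\Vol(K_{[a,b]}\cap\{2d(p)\ge S\})$, which completes the proof of Theorem~\ref{T2}.
\end{proof}

\begin{remark}\label{example}
The measure zero condition in Theorem~\ref{T4} cannot be omitted. Let $n=1$ and choose $V\in C_c^\infty(\R)$ so that $V_\beta$ has exactly four critical points. From left to right, they are a maximum with value $E_1\in(a,b)$, a minimum below $a$, a maximum above $b$, and a minimum below $a$. Assumption 2 holds with the right well as $\Gi$.

For $a<E<E_1$, Assumptions 2 and 3 hold on $[a,E]$ with both wells as $\Gi$, and the corresponding threshold $S_*$ tends to $0$ as $E\uparrow E_1$. Given any $S>0$, take $E$ so close to $E_1$ that this threshold is less than $S$. Theorem~\ref{T1} on $[a,E]$ and the upper bound in Theorem~\ref{T4} on $[E,b]$ then give $\limsup2\pi\h N(e^{-S/\h})<\Vol(K_{[a,b]})$.
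\end{remark}

\end{document}
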